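\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\title{Counting multiple zeros of the partial theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complex values of~$q$ for which $\sum_{n\ge0}q^{n(n+1)/2}x^n$ has a multiple zero. It is shown that the number of such values in the disk $|q|\le r$ is asymptotic to
\[
\frac{\pi^4}{18\,\zeta(3)}\,(1-r)^{-2}\qquad\text{as } r\to1 .
\]
They accumulate at every point of the unit circle, yet their limiting distribution is purely atomic: a root of unity of order~$b$ carries a mass proportional to~$b^{-3}$. The limiting density near each root of unity is found as well. The proof matches a bound from Jensen's formula with explicit families of double zeros.

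We also prove that, for all $0<|q|<1$, the zeros with $|x|\ge e^\pi$ are simple and distinct in absolute value. For $0<q<1$, all non-real zeros lie inside Katsnelson's contour, which confirms a suggestion of Kostov. Both bounds are sharp.
\end{abstract}

\noindent{\small Keywords: partial theta function, multiple zeros, localization of zeros, discriminant, roots of unity.\\
Mathematics Subject Classification (2010): 30C15, 30D15, 33D15.}

\section{Introduction}

This paper concerns the simplicity of zeros of series $\sum a_nq^{n(n-1)/2}z^n$ with a complex parameter~$q$. Alan Sokal raised the question for two of them,
\[
\mathcal F(z;q)=\sum_{n=0}^\infty \frac{q^{n(n-1)/2}}{n!}\,z^n
\qquad\text{and}\qquad
\Theta_0(z;q)=\sum_{n=0}^\infty q^{n(n-1)/2}z^n ,
\]
see~\cite{Sokal,KS}. Using total positivity, Dyachenko~\cite{D} showed that their zeros are simple and distinct in absolute value for purely imaginary~$q$, where $|q|\le1$ in the former case and $|q|\le0.7457\ldots$ in the latter.

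The function~$\mathcal F$ is conjectured to have no multiple zeros at all, and we do not settle this conjecture. The partial theta function~$\Theta_0$ does have multiple zeros. For it, the problem is to tell where they occur and how often, and we give an asymptotically complete answer. Earlier results are compared with ours in Section~\ref{sec:sokal}.

\paragraph*{Definitions.}
As in most of the literature, we work with
\[
\theta(x)=\theta(x;q):=\Theta_0(qx;q)=\sum_{n=0}^\infty q^{n(n+1)/2}x^n,\qquad 0<|q|<1 .
\]
A number~$q$ is a \emph{spectral value} if $\theta(\,\cdot\,;q)$ has a multiple zero, and these numbers form the \emph{spectrum}. Let $N(\eps)$ be the number of distinct spectral values with $|q|\le e^{-\eps}$. The letter~$\omega$ always denotes a root of unity, and $b=b(\omega)$ is its order. A standard Dirichlet series for Euler's function gives
\begin{equation}\label{eq:C}
\sum_\omega b^{-3}=\frac{\zeta(2)}{\zeta(3)},
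\qquad\text{and we put}\qquad
\mathcal C:=\sum_\omega\frac{\pi^2}{3b^3}=\frac{\pi^4}{18\,\zeta(3)}\approx4.502 .
\end{equation}

\paragraph*{Results.}
We begin with bounds that are uniform in~$q$. Theorem~\ref{th:disk} states that each zero with $|x|\ge e^\pi$ is simple and shares its absolute value with no other zero. The best known bound for multiple zeros was $8^{11}$, see~\cite{K2}. Theorem~\ref{th:contour} states that for $0<q<1$ the non-real zeros satisfy $|x|<e^{|\Arg x|}$.

The main result is Theorem~\ref{th:main}. It asserts that $N(\eps)\sim\mathcal C\eps^{-2}$, and that the root of unity~$\omega$ attracts the share $b^{-3}\zeta(3)/\zeta(2)$ of the spectrum. Thus about $73\%$ of the spectral values gather at $q=1$, and about $9\%$ at $q=-1$. In the coordinate~$\tau$ given by $q=\omega e^{-\tau}$, they have the asymptotic density $\pi^2\Re\tau/(2b^3|\tau|^5)$.

The proof has two independent halves. In Section~\ref{sec:upper} we estimate a normalized discriminant of~$\theta$ through the Dedekind function and obtain an upper bound for the whole spectrum. In Section~\ref{sec:lower} we find about $k/b$ spectral values near each semicircle $|\tau|=\pi/(bk)$. The two counts coincide, so these families make up all of the spectrum except for a vanishing proportion.

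\section{Connection with the Jacobi theta function}

Write $|q|=e^{-\eps}$ and $P:=\prod_{m\ge1}(1-q^m)$. We have $\theta=\Theta-G$, where
\begin{equation}\label{eq:triple}
\Theta(x):=\sum_{n\in\mathbb Z}q^{n(n+1)/2}x^n=P\prod_{m\ge1}(1+q^mx)\Big(1+\frac{q^{m-1}}x\Big),
\qquad
G(x):=\sum_{n\ge1}q^{n(n-1)/2}x^{-n}.
\end{equation}
The product is Jacobi's triple product. For $|x|>1$, termwise estimation gives
\begin{equation}\label{eq:G}
|G(x)|\le\frac1{|x|-1},\qquad |xG'(x)|\le\frac{|x|}{(|x|-1)^2}.
\end{equation}
From $\Theta(x/q)=x\Theta(x)$ and~\eqref{eq:triple} we obtain
\begin{equation}\label{eq:local}
\Theta(-q^{-k}e^v)=T_k\,e^{kv}(1-e^{-v})\,\Pi(v),
\end{equation}
where
\[
T_k:=(-1)^kq^{-k(k-1)/2}P^3,
\qquad
\Pi(v):=\prod_{m\ge1}\Big(1-\frac{4q^m\sinh^2(v/2)}{(1-q^m)^2}\Big).
\]
Here
\begin{equation}\label{eq:terms}
\frac{|q^m|}{|1-q^m|^2}\le\frac1{4\sinh^2(m\eps/2)}\le\frac1{m^2\eps^2}.
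\end{equation}
We shall also use the Poisson summation formula
\begin{equation}\label{eq:poisson}
\sum_{n\in\mathbb Z}e^{-\eps n^2/2+nv}=\sqrt{\frac{2\pi}\eps}\,\sum_{m\in\mathbb Z}e^{(v-2\pi im)^2/(2\eps)} .
\end{equation}

Put $L:=-3\ln|P|$, so that $\ln|T_k|=\eps k(k-1)/2-L$. The size of~$L$ is governed by the nearby roots of unity.

\begin{lemma}\label{lem:eta}
Let $\eps\le\frac12$. To a representation $q=\omega e^{-\tau}$ assign the number
\[
\ell:=\frac{\pi^2\eps}{2b^2|\tau|^2}=\frac{\pi^2}{2b^2}\Re\frac1\tau .
\]
Each~$q$ has a representation with $\ell\ge\pi\sqrt3/8$. Every such representation satisfies $L=\ell+O(\ln(1/\eps))$ with an absolute constant.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi ia/b}$ and $z=a/b+i\tau/(2\pi)$, so that $q=e^{2\pi iz}$. Recall that $\eta(z)=e^{\pi iz/12}P$, and that $(\Im z)^{1/4}|\eta(z)|$ is invariant under $SL_2(\mathbb Z)$, see~\cite[Ch.~3]{Apostol}. A matrix with the bottom row $(b,-a)$ maps~$z$ to a point~$z'$ with
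\[
\Im z'=\frac{\Im z}{|bz-a|^2}=\frac{4\ell}\pi\le\frac{2\pi}\eps .
\]
Some matrix maps~$z$ into the standard fundamental domain, where $\Im z'\ge\sqrt3/2$. It is not a translation, because $\Im z=\eps/(2\pi)<\sqrt3/2$. This gives the first assertion. Whenever $\Im z'\ge\sqrt3/2$, we have $\ln|\eta(z')|=-\pi\Im z'/12+O(1)$. Hence $L=\ell-\frac34\ln(\Im z'/\Im z)+O(1)$, which gives the second one.
\end{proof}

For a fixed~$\omega$ and $\Re\sigma>0$, introduce the holomorphic functions
\[
g_k(\sigma):=\sum_{n\ge1}\omega^{n(n-1)/2}\big(-\omega^{k}e^{-\pi\sigma/b}\big)^{n}.
\]
They depend only on $k$ modulo~$b$, and $g_k(\sigma)\sim-\omega^ke^{-\pi\sigma/b}$ as $\Re\sigma\to+\infty$. The scaling in the next lemma was used by Shapiro~\cite[Section~7]{Sh} in a shrinking neighbourhood of $\sigma=1$. We need it in the whole half-plane.

\begin{lemma}\label{lem:limit}
Fix~$\omega$ and set
\begin{equation}\label{eq:scaling}
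\tau=\frac{\pi\sigma}{bk},\qquad q=\omega e^{-\tau},\qquad x=-q^{-k}e^{b\tau w}.
\end{equation}
As $k\to\infty$, the following relations hold uniformly on compact subsets of $\{\Re\sigma>0,\ w\in\mathbb C\}$:
\begin{gather*}
\Theta(x)=\frac{b\tau\,T_k}\pi\big(e^{\pi\sigma w}\sin\pi w+o(1)\big),\qquad G(x)=g_k(\sigma)+o(1),\\
\frac1k\ln|T_k|=\frac\pi{2b}\Re\Big(\sigma-\frac1\sigma\Big)+o(1).
\end{gather*}
\end{lemma}

\begin{proof}
Apply~\eqref{eq:local} with $v=b\tau w$. Then $kv=\pi\sigma w$, and $|\tau|=O(\eps)$. The factor of~$\Pi(v)$ with $m=bl$ tends to $1-w^2/l^2$, and by~\eqref{eq:terms} it is $1+O(l^{-2})$ uniformly in~$k$.

If $b\nmid m$, then $|1-q^m|$ is bounded away from zero. Indeed, $q^m$ is close to $\omega^m\ne1$ when $|m\tau|$ is small, and otherwise $|q^m|$ is bounded away from~$1$. The product of these factors is therefore $1+O(|\tau|^2\sum_m|q|^m)=1+o(1)$. So $\Pi(v)\to\sin(\pi w)/(\pi w)$, and the first relation follows.

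The second relation holds by dominated convergence, since $x=-\omega^{-k}e^{\pi\sigma/b}+o(1)$. The third one follows from Lemma~\ref{lem:eta}, because $\ell=\frac{\pi k}{2b}\Re\frac1\sigma\to\infty$.
\end{proof}

\section{Location of zeros that are large in absolute value}

Denote the circle $|x|=e^{\eps(j+1/2)}$ by~$C_j$. Comparing $\Theta$ with~$G$ on these circles is Kostov's method, see~\cite{K4,GK}. We obtain the sharp threshold by combining it with~\eqref{eq:poisson}.

\begin{lemma}\label{lem:circles}
If an integer $j\ge0$ satisfies $\eps(j+\frac32)\ge\pi$, then $\theta$ has no zeros on~$C_j$ and exactly~$j$ zeros inside it, counting multiplicities.
\end{lemma}

\begin{proof}
For $j=0$ we have $|\theta-1|<1/(e^{\pi/3}-1)<1$ on~$C_0$, which suffices. Let $j\ge1$ and $x\in C_j$. No factor in~\eqref{eq:triple} increases in absolute value when $(q,x)$ is replaced with $(|q|,-|x|)$. Consequently,
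\[
|\Theta(x)|\ge A_j(\eps):=e^{\eps j^2/2}\sum_{n\in\mathbb Z}(-1)^ne^{-\eps n^2/2},
\qquad
|G(x)|\le B_j(\eps):=\sum_{n\ge1}e^{-\eps(n^2/2+nj)} .
\]
By~\eqref{eq:triple}, the winding number of~$\Theta$ along~$C_j$ equals~$j$. So it is enough to show that $A_j>B_j$.

The sum in~$A_j$ equals $\prod_{m\ge1}(1-e^{-m\eps})(1-e^{-(m-1/2)\eps})^2$. Thus $A_j$ increases with~$\eps$, while $B_j$ decreases, and we may assume that $\eps=\pi/(j+\frac32)$. Then~\eqref{eq:poisson} with $v=i\pi$ yields
\[
A_j>2\sqrt{2\pi/\eps}\;e^{(\eps^2j^2-\pi^2)/(2\eps)}=2\sqrt{2\pi/\eps}\;e^{-3\pi/2+9\eps/8}.
\]
If $j\ge2$, then $\eps<1$ and $B_j<1/(e^{\pi-\eps}-1)$. Hence
\[
A_j/B_j>2\sqrt{2\pi}\,e^{-\pi/2}\,\eps^{-1/2}e^{\eps/8}(1-e^{\eps-\pi}).
\]
The right-hand side decreases on $(0,1]$ and exceeds $1.04$ at $\eps=1$. If $j=1$, then $\eps=2\pi/5$, and
\[
A_1>2\sqrt5\,e^{-21\pi/20}>0.165,\qquad B_1=e^{-3\pi/5}+e^{-8\pi/5}+e^{-3\pi}+\dots<0.159 .\qedhere
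\]
\end{proof}

\begin{theorem}\label{th:disk}
Let $0<|q|<1$. Each zero of~$\theta$ with $|x|\ge e^\pi$ is simple, and no other zero has the same absolute value. In particular, for real~$q$ all non-real zeros lie in the disk $|x|<e^\pi$.
\end{theorem}

\begin{proof}
Let $j_0$ be the least~$j$ allowed in Lemma~\ref{lem:circles}. For each $j\ge j_0$, the annulus between $C_j$ and~$C_{j+1}$ contains exactly one zero. If $j_0=0$, there are no other zeros. If $j_0\ge1$, then $\eps(j_0+\frac12)<\pi$, so the other zeros satisfy $|x|<e^\pi$.
\end{proof}

The constant $e^\pi$ cannot be lowered, since there are double zeros tending to~$-e^\pi$. This is known from~\cite{K1}, and it also follows from Theorem~\ref{th:families} below.

\begin{theorem}\label{th:contour}
If $0<q<1$, then every non-real zero of~$\theta$ satisfies $|x|<e^{|\Arg x|}$.
\end{theorem}

\begin{proof}
Suppose that $x=e^{u+i\varphi}$ is a zero with $0<\varphi<\pi$ and $u\ge\varphi$. With $j_0$ as in the previous proof, all zeros outside~$C_{j_0}$ are real. Hence $j_0\ge1$, so that $\eps<2\pi/3$, and $u<u_0:=\eps(j_0+\frac12)<\pi$.

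Put $v=u+i\varphi-\eps/2$ and $Q=e^{-2\pi^2/\eps}<e^{-3\pi}$. By~\eqref{eq:poisson},
\begin{equation}\label{eq:dual}
\Theta(x)=\sqrt{2\pi/\eps}\;e^{v^2/(2\eps)}\sum_{m\in\mathbb Z}Q^{m^2}e^{-2\pi imv/\eps}.
\end{equation}
The terms with $m=0$ and $m=1$ add up to $1+e^{-\lambda+i\gamma}$, where
\[
\lambda=\frac{2\pi(\pi-\varphi)}\eps>\gamma=\frac{2\pi(u_0-u)}\eps>0 .
\]
The absolute value of this number is at least~$1$ if $\gamma\le\pi/2$, and at least $1-e^{-\pi/2}>0.79$ otherwise. The remaining terms contribute at most $\sum_{m\ge1}Q^{m^2}+\sum_{m\ge2}Q^{m(m-1)}<0.01$. Since $u\ge\varphi$, we also have $\Re v^2/(2\eps)\ge-u/2+\eps/8$. Therefore,
\[
|\Theta(x)|>\tfrac34\sqrt{2\pi/\eps}\;e^{-u/2+\eps/8}.
\]
On the other hand, \eqref{eq:poisson} with $\eps/2$ in place of~$v$ gives
\[
|G(x)|\le e^{-u}\sum_{n\ge1}e^{-\eps n(n-1)/2}
=\tfrac12\sqrt{2\pi/\eps}\;e^{-u+\eps/8}\sum_{m\in\mathbb Z}(-1)^mQ^{m^2}.
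\]
The last sum is less than~$1$, so $|G(x)|<|\Theta(x)|$. This contradicts $\theta(x)=0$.
\end{proof}

\begin{remark}
Every point of the contour $|x|=e^{|\Arg x|}$ is a limit of zeros as $q\to1$. Indeed, let $u>0$ and $0<\varphi<\pi$. By~\eqref{eq:dual} and since $G\to1/(x-1)$, the functions $\eps\ln|\theta(e^{u+i\varphi})|$ are locally bounded above and tend to $\max\{0,(u^2-\varphi^2)/2\}$ for $u\ne\varphi$. By Harnack's theorem, no sequence of them can be harmonic in a neighbourhood of a point with $u=\varphi$.
\end{remark}

\section{Growth of the discriminant}\label{sec:upper}

Let $K\ge1$ and $0<|q|<e^{-\pi/(K+3/2)}$. By Lemma~\ref{lem:circles}, there are exactly~$K$ zeros $x_1,\dots,x_K$ of~$\theta$ inside~$C_K$, and all other zeros are simple. Define
\[
D_K(q):=\prod_{k=1}^K\frac{x_k\theta'(x_k)}{T_k}.
\]

\begin{lemma}\label{lem:disc}
The function $D_K$ is holomorphic in the disk $|q|<e^{-\pi/(K+3/2)}$, and $D_K(0)=1$. Its zeros are precisely the spectral values in this disk, and their orders do not depend on~$K$. If $\theta(\,\cdot\,;q_0)$ has two different multiple zeros, then the order of~$q_0$ is at least~$2$.
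\end{lemma}

\begin{proof}
Take a contour on which $\theta(\,\cdot\,;q_0)$ does not vanish. The power sums of the numbers $x\theta'(x)$ over the enclosed zeros are given by Cauchy integrals. Hence the product of these numbers is holomorphic for~$q$ near~$q_0$. Applying this to~$C_K$, we see that $D_K$ is holomorphic for $q\ne0$. Applying it to small circles around the distinct zeros, we obtain the assertions on the zeros of~$D_K$ and their orders.

As $q\to0$, we have $q^{k(k-1)/2}\theta(q^{-k}y)\to y^{k-1}(1+y)$ locally uniformly in $y\ne0$. So the zeros can be numbered in such a way that $x_k\sim-q^{-k}$ and $x_k\theta'(x_k)\sim(-1)^kq^{-k(k-1)/2}\sim T_k$. Thus $D_K\to1$.
\end{proof}

The next estimate is the key step. It holds for all arguments of~$q$, and it needs no information on the position of the small zeros.

\begin{lemma}\label{lem:pointwise}
Let $|q|=e^{-\eps}$ with $\eps$ small enough, let $K=\lceil\pi/\eps\rceil$, and put $M:=\max\{0,\,L+5\ln(1/\eps)\}$. Then
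\[
\ln|D_K(q)|\le\frac{2\sqrt2}{3\sqrt\eps}\,M^{3/2}+M+O(1)
\]
with an absolute constant.
\end{lemma}

\begin{proof}
Let $1\le k\le K$ and $x=-q^{-k}e^v$. For $|v|\le\eps/2$, the relations~\eqref{eq:local} and~\eqref{eq:terms} give the first of the formulae
\begin{equation}\label{eq:near}
\Theta(x)=T_k\,v\,\big(1+O(|v|/\eps)\big),\qquad x\Theta'(x)=T_k\big(1+O(|v|/\eps)\big).
\end{equation}
The second one follows for $|v|\le\eps/4$ by Cauchy's estimate. Choose an absolute constant $c\in(0,\frac14]$ so that both error terms are at most~$\frac12$ for $|v|\le c\eps$. The sets
\[
\Delta_k:=\{-q^{-k}e^v:|v|\le c\eps\},\qquad 1\le k\le K,
\]
are disjoint and lie between $C_0$ and~$C_K$. Outside~$C_0$, by~\eqref{eq:G}, we have $G=O(\eps^{-1})$ and $xG'=O(\eps^{-2})$.

Call an index~$k$ \emph{large} if $|T_k|\ge\eps^{-4}$, and \emph{small} otherwise. For a large index, $|\Theta|\ge c\eps^{-3}/2>|G|$ on the boundary of~$\Delta_k$. By Rouch\'e's theorem, $\theta$ has exactly one zero in~$\Delta_k$, and we take it as~$x_k$. At this zero $\Theta=G$, so $v=O(\eps^3)$ by~\eqref{eq:near}, and
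\[
x_k\theta'(x_k)=T_k\big(1+O(\eps^2)\big).
\]
Since $K=O(\eps^{-1})$, the large indices contribute a bounded factor to~$D_K$.

The remaining zeros inside~$C_K$ are as many as the small indices, and we number them by these indices in any order. Let us show that each remaining zero~$x$ satisfies $x\theta'(x)=O(\eps^{-4})$. There are three cases.
\begin{enumerate}
\item[(a)] If $|x|\le e^{\eps/2}$, then $|x\theta'(x)|\le\sum_{n\ge1}ne^{-\eps n^2/2}=O(\eps^{-1})$.
\item[(b)] If $x\in\Delta_k$, then $k$ is small, and the claim follows from~\eqref{eq:near}.
\item[(c)] Otherwise, $x$ lies between $C_0$ and~$C_K$ and outside all~$\Delta_k$. Then $|1+q^mx|$ and $|1+q^{m-1}/x|$ are at least $c'\eps$ for all $m\ge1$, where $c'>0$ is absolute. Since $|x|=O(1)$, the product~\eqref{eq:triple} yields
\[
\Big|\frac{x\Theta'(x)}{\Theta(x)}\Big|\le\frac1{c'\eps}\sum_{m\ge1}\big(|q^mx|+|q^{m-1}/x|\big)=O(\eps^{-2}).
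\]
At the same time, $\Theta(x)=G(x)=O(\eps^{-1})$. Hence $x\theta'(x)=O(\eps^{-3})$.
\end{enumerate}
So, for small~$\eps$, the factor of~$D_K$ with a small index~$k$ is at most $\eps^{-5}/|T_k|$ in absolute value. Its logarithm is then at most $M-\eps(k-1)^2/2$. It remains to note that
\[
\sum_{j\ge0}\max\Big\{0,\,M-\frac{\eps j^2}2\Big\}\le M+\int_0^{\sqrt{2M/\eps}}\Big(M-\frac{\eps t^2}2\Big)dt=M+\frac{2\sqrt2}{3\sqrt\eps}M^{3/2}.\qedhere
\]
\end{proof}

Let $n(\eps)$ be the number of spectral values with $|q|\le e^{-\eps}$, each counted according to its order from Lemma~\ref{lem:disc}. In particular, $N(\eps)\le n(\eps)<\infty$.

\begin{lemma}\label{lem:jensen}
As $\eps\to0$, we have $\displaystyle\int_\eps^\infty n(t)\,dt\le\frac{\mathcal C+o(1)}\eps$.
\end{lemma}

\begin{proof}
By Jensen's formula, the integral is the mean value of $\ln|D_K|$ over the circle $|q|=e^{-\eps}$, where $K=\lceil\pi/\eps\rceil$. For each $q=e^{-\eps+i\varphi}$, choose a representation $q=\omega e^{-\eps-it}$ provided by Lemma~\ref{lem:eta}. Then $M\le\ell+O(\ln(1/\eps))$.

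To integrate $\ell^{3/2}$, we bound it by the sum over all representations of~$q$. This gives
\[
\int_0^{2\pi}\ell^{3/2}\,d\varphi
\le\sum_\omega\int_{-\infty}^\infty\Big(\frac{\pi^2\eps}{2b^2(\eps^2+t^2)}\Big)^{3/2}dt
=\frac{\pi^3}{\sqrt{2\eps}}\sum_\omega b^{-3}=\frac{3\pi\,\mathcal C}{\sqrt{2\eps}} .
\]
By Minkowski's inequality, $\int_0^{2\pi}M^{3/2}d\varphi$ obeys the same bound up to a factor $1+o(1)$. Since $M\le1+M^{3/2}$, the mean value of~$M$ is $O(\eps^{-1/2})$. According to Lemma~\ref{lem:pointwise}, the mean value of $\ln|D_K|$ is thus at most
\[
\frac1{2\pi}\cdot\frac{2\sqrt2}{3\sqrt\eps}\cdot\frac{3\pi\,\mathcal C}{\sqrt{2\eps}}\,(1+o(1))=\frac{\mathcal C+o(1)}\eps .\qedhere
\]
\end{proof}

\section{Double zeros for $q$ close to a root of unity}\label{sec:lower}

In this section $\omega$ is fixed, and we use the variables~\eqref{eq:scaling}.

\begin{definition}
An angle $\beta\in(-\frac\pi2,\frac\pi2)$ is \emph{regular} if, at $\sigma=e^{i\beta}$, none of the functions~$g_k$ vanishes and none of the equations
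\begin{equation}\label{eq:coincide}
(-1)^j\omega^{-jk-j(j-1)/2}\,e^{j\pi\sigma/b}\,g_k(\sigma)=g_{k+j}(\sigma),\qquad j\ge1,\quad 0\le k<b,
\end{equation}
is satisfied.
\end{definition}

Letting $\Re\sigma\to+\infty$ shows that no~$g_k$ vanishes identically and that no equation~\eqref{eq:coincide} is an identity. So there are only countably many non-regular angles. Near a point where no~$g_k$ vanishes, \eqref{eq:coincide} fails for all large~$j$. Hence the regular angles form an open set of full measure.

\begin{lemma}\label{lem:critical}
Let $J$ be a compact interval of regular angles. There exist a simply connected neighbourhood~$U$ of the arc $\{e^{i\beta}:\beta\in J\}$ and, for all large~$k$, functions~$\Phi_k$ holomorphic in~$U$ with the following properties.
\begin{enumerate}
\item[(a)] Uniformly in~$U$,
\[
\Phi_k(\sigma)=\frac{b\tau\,T_k}{\pi g_k(\sigma)}\big(H(\sigma)+o(1)\big),
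\]
where $H$ is holomorphic and zero-free in $\Re\sigma>0$ and does not depend on~$J$.
\item[(b)] If $\Phi_k(\sigma)=1$, then $\theta$ has a zero of multiplicity exactly two at a point $-\omega^{-k}e^{\pi\sigma/b}+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $U$ so that its closure is a compact subset of $\Re\sigma>0$ on which no~$g_k$ vanishes. By Lemma~\ref{lem:limit},
\[
\frac{\pi g_k(\sigma)}{b\tau\,T_k}\cdot\frac{\Theta(x)}{G(x)}\longrightarrow h(\sigma,w):=e^{\pi\sigma w}\sin\pi w
\]
uniformly for $\sigma\in U$ and bounded~$w$. For $\Re\sigma>0$, the equation $\cot\pi w=-\sigma$ has a unique solution~$w(\sigma)$ in the strip $-\frac12<\Re w<0$, and this solution is holomorphic in~$\sigma$. It is a simple zero of $\partial h/\partial w$, because $\sigma^2\ne-1$. Moreover, $H(\sigma):=h(\sigma,w(\sigma))\ne0$.

By Rouch\'e's theorem, for large~$k$ the derivative $\partial(\Theta/G)/\partial w$ has a unique zero $w_k(\sigma)=w(\sigma)+o(1)$ near~$w(\sigma)$. This zero is simple, and hence holomorphic in~$\sigma$. Let $\Phi_k(\sigma)$ be the value of $\Theta/G$ at $w=w_k(\sigma)$. Then (a) is immediate, and (b) follows from $\theta=G\cdot(\Theta/G-1)$.
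\end{proof}

\begin{theorem}\label{th:families}
Let $J_1,\dots,J_m$ be disjoint compact intervals of regular angles. There exist $k_0$ and real numbers $c_{k,\nu}$ such that each pair $(k,\beta)$ satisfying
\begin{equation}\label{eq:pairs}
k\ge k_0,\qquad\beta\in J_\nu,\qquad\frac k{2b}\sin\beta\equiv c_{k,\nu}\pmod 1
\end{equation}
for some~$\nu$ gives a spectral value~$q$ and a zero~$x$ of multiplicity exactly two, where
\[
q=\omega\exp\Big(-\frac\pi{bk}\big(e^{i\beta}+o(1)\big)\Big),\qquad
x=-\omega^{-k}\exp\Big(\frac\pi b\,e^{i\beta}\Big)+o(1)
\]
as $k\to\infty$, uniformly in~$\beta$. Different pairs give different spectral values.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:critical} to $J=J_\nu$. For large~$k$, the function $\Phi_k$ has no zeros in~$U$. By Lemma~\ref{lem:limit}, the harmonic functions $k^{-1}\ln|\Phi_k|$ converge uniformly to $\Re\Psi$, where $\Psi(\sigma):=\frac\pi{2b}(\sigma-\sigma^{-1})$. So there are real constants~$a_k$ such that
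\[
\Psi_k:=k^{-1}\ln\Phi_k-ia_k\longrightarrow\Psi\qquad\text{locally uniformly in }U .
\]
We have $\Psi'\ne0$ in~$U$ and $\Psi(e^{i\beta})=\frac{\pi i}b\sin\beta$. By Rouch\'e's theorem, the equation $\Psi_k(\sigma)=\frac{\pi i}b\sin\beta$ has a solution $\sigma=e^{i\beta}+o(1)$, uniformly in $\beta\in J_\nu$. At this solution,
\[
\Phi_k(\sigma)=\exp\Big(ika_k+\frac{\pi ik}b\sin\beta\Big),
\]
which equals~$1$ under the condition~\eqref{eq:pairs} with $c_{k,\nu}=-ka_k/(2\pi)$. Lemma~\ref{lem:critical}(b) now gives the required $q$ and~$x$.

For a fixed large~$k$, different~$\beta$ give different~$\sigma$. Within one interval this is because the values of~$\Psi_k$ differ, and for two intervals it is because they are disjoint.

Suppose that, for arbitrarily large~$k$, the same~$\tau$ arises from $(k,\sigma)$ and from $(k+j,\sigma')$ with $j\ge1$. Then Lemma~\ref{lem:critical}(a) yields
\begin{equation}\label{eq:ratio}
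(-1)^jq^{-jk-j(j-1)/2}=\frac{T_{k+j}}{T_k}=\frac{g_{k+j}(\sigma')}{g_k(\sigma)}\cdot\frac{H(\sigma)+o(1)}{H(\sigma')+o(1)} .
\end{equation}
The right-hand side is bounded, while the absolute value of the left-hand side is at least $e^{j\pi\Re\sigma/b}$. Hence $j$ is bounded. Pass to a subsequence along which $j$ and $k\bmod b$ are constant and $\sigma\to e^{i\beta_*}$. The angle~$\beta_*$ lies in one of the intervals, and $\sigma'=\sigma(k+j)/k$ has the same limit as~$\sigma$. In the limit, \eqref{eq:ratio} turns into~\eqref{eq:coincide}, which contradicts the regularity of~$\beta_*$. So there are no coincidences when $k_0$ is large enough.
\end{proof}

\section{Distribution of the spectrum}

On the half-plane $\Re s\ge1$ consider the measures
\[
d\mu_b:=\frac{\pi^2}{2b^3}\,\frac{\Re s}{|s|^5}\,dA(s),
\]
where $dA$ is the area element. The total mass of~$\mu_b$ is $\frac{\pi^2}{4b^3}\int_{-\pi/2}^{\pi/2}\cos^3\beta\,d\beta=\frac{\pi^2}{3b^3}$. By~\eqref{eq:C}, these masses add up to~$\mathcal C$ over all roots of unity.

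\begin{theorem}\label{th:main}
The following assertions hold as $\eps\to0$.
\begin{enumerate}
\item[(i)] The counting functions satisfy
\[
N(\eps)\sim n(\eps)\sim\frac{\pi^4}{18\,\zeta(3)}\,\eps^{-2}.
\]
\item[(ii)] For all but $o(\eps^{-2})$ of the spectral values with $|q|\le e^{-\eps}$, the function~$\theta$ has exactly one multiple zero, and this zero is double.
\item[(iii)] The uniform probability measures on the spectral values with $|q|\le e^{-\eps}$ converge weakly to
\[
\frac{\zeta(3)}{\zeta(2)}\sum_\omega\frac{\delta_\omega}{b(\omega)^3},
\]
where $\delta_\omega$ is the unit mass at~$\omega$.
\item[(iv)] Let $\omega$ be a root of unity, and let $X$ be a bounded Jordan measurable subset of $\{\Re s\ge1\}$. Then the number of spectral values of the form $\omega e^{-\eps s}$ with $s\in X$ equals $\big(\mu_b(X)+o(1)\big)\eps^{-2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first count the values given by Theorem~\ref{th:families}. Such a value is $\omega e^{-\eps s}$ with
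\[
s=\varrho\,\big(e^{i\beta}+o(1)\big),\qquad\varrho=\frac\pi{bk\eps}.
\]
If $s\in X$, with $X$ as in~(iv), then $k$ is of order $1/\eps$, so the term $o(1)$ is uniform. For each~$k$, a subinterval~$I$ of $J_\nu$ contains $\frac k{2b}\int_I\cos\beta\,d\beta+O(1)$ solutions of~\eqref{eq:pairs}. Furthermore,
\[
\frac k{2b}\cos\beta\,|dk|\,d\beta=\frac{\pi^2}{2b^3\eps^2}\,\frac{\cos\beta}{\varrho^3}\,|d\varrho|\,d\beta=\eps^{-2}\,d\mu_b .
\]
Summation over~$k$ therefore gives a Riemann sum, and the number of these values with $s\in X$ is
\begin{equation}\label{eq:count}
\eps^{-2}\Big(\mu_b\big(X\cap\{\Arg s\in J_1\cup\dots\cup J_m\}\big)+o(1)\Big).
\end{equation}

Fix $\delta>0$. The regular angles form an open set of full measure. So we can choose a finite set of roots of unity, a number~$R$, and for each chosen~$\omega$ a finite union~$J_\omega$ of disjoint compact intervals of regular angles, such that
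\[
\sum_{\omega\text{ chosen}}\mu_b(Y_\omega)>\mathcal C-\delta,\qquad Y_\omega:=\{s:\Re s\ge1,\ |s|\le R,\ \Arg s\in J_\omega\}.
\]
Call a spectral value \emph{listed} if Theorem~\ref{th:families} provides it for these data with $\Re s\ge1$ and $|s|\le R$. The listed values attached to~$\omega$ lie within $O(\eps)$ of~$\omega$. Hence, for small~$\eps$, the values attached to different roots are different. By~\eqref{eq:count}, there are at least $(\mathcal C-\delta+o(1))\eps^{-2}$ listed values. Since $\delta$ is arbitrary,
\begin{equation}\label{eq:lower}
n(\eps)\ge N(\eps)\ge\big(\mathcal C+o(1)\big)\eps^{-2}.
\end{equation}

Now let $0<\lambda<1$. The function~$n$ is non-increasing, so Lemma~\ref{lem:jensen} and~\eqref{eq:lower} yield
\[
(1-\lambda)\,\eps\,n(\eps)\le\int_{\lambda\eps}^\infty n(t)\,dt-\int_\eps^\infty n(t)\,dt
\le\frac{\mathcal C}{\lambda\eps}-\frac{\mathcal C}\eps+o\Big(\frac1\eps\Big).
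\]
Thus $\limsup\eps^2n(\eps)\le\mathcal C/\lambda$. Letting $\lambda\to1$ and using~\eqref{eq:lower} proves~(i).

It follows from~(i) that at most $(\delta+o(1))\eps^{-2}$ spectral values with $|q|\le e^{-\eps}$ are not listed. It also follows that only $o(\eps^{-2})$ of them have order greater than one. For a listed value of order one, Lemma~\ref{lem:disc} shows that the double zero from Theorem~\ref{th:families} is the only multiple zero. This proves~(ii).

The listed values attached to~$\omega$ tend to~$\omega$, and their number is $(\mu_b(Y_\omega)+o(1))\eps^{-2}$. Letting $\delta\to0$ gives~(iii), since $\pi^2/(3b^3\mathcal C)=b^{-3}\zeta(3)/\zeta(2)$.

For~(iv), include the given~$\omega$ among the chosen roots and take $R$ so large that $X\subset\{|s|\le R\}$. Then $\mu_b(X\setminus Y_\omega)<\delta$. By~\eqref{eq:count} and the bound for the values that are not listed, the required number differs from $\mu_b(X)\eps^{-2}$ by at most $(\delta+o(1))\eps^{-2}$.
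\end{proof}

\section{Sokal's problems and earlier results}\label{sec:sokal}

\paragraph*{The spectrum.}
Kostov and Shapiro~\cite{KS} showed that the positive spectral values form a sequence $0.3092\ldots=\widetilde q_1<\widetilde q_2<\cdots$ tending to~$1$, and Kostov~\cite{K1} found its asymptotics. Sokal's question whether the disk $|q|<\widetilde q_1$ is free of the spectrum, recorded as the last conjecture in~\cite{D}, is answered affirmatively in~\cite{K3}. A larger free region is given in~\cite{GK}.

Gati and Kostov~\cite{GK} asked whether the spectrum accumulates at every point of the unit circle. From computations with truncations, they also suggested that near $q=1$ it is arranged along arcs, the $j$th arc carrying $j$ points. Shapiro~\cite{Sh} proved the accumulation by constructing spectral values near $\omega e^{-\pi/(bk)}$ for $k$ in an arithmetic progression. This is the closest earlier result, and Lemmas~\ref{lem:limit} and~\ref{lem:critical} extend his local analysis at $\beta=0$. Theorem~\ref{th:families} gives the asymptotic shape and size of the arcs at all roots of unity, and Theorem~\ref{th:main} shows that they account for almost the whole spectrum. We know of no earlier asymptotic count of the complex spectrum. Note that a family of spectral values of the \emph{truncations} of~$\theta$ is uniformly distributed on the circle~\cite[Section~4]{Sh}, in contrast with Theorem~\ref{th:main}(iii).

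Theorem~\ref{th:main} also shows a limit to extending the result of~\cite{D} for purely imaginary~$q$. Every sector of the unit disk around the imaginary axis contains a positive proportion of the spectrum.

\paragraph*{Location of zeros.}
For real~$q$, the non-real zeros were known to satisfy $|x|<49.8$ when $q>0$ and $|x|<61.64$ when $q<0$, see~\cite{K5}. Theorem~\ref{th:disk} replaces both numbers with $e^\pi=23.14\ldots$. The contour $|x|=e^{|\Arg x|}$ comes from the work of Katsnelson~\cite{Ka}, who proved that $\theta\to1/(1-x)$ inside it as $q\to1$. Kostov~\cite[Subsection~1.1]{K5} suggested on numerical grounds that the non-real zeros never leave its interior. This is Theorem~\ref{th:contour}.

\paragraph*{The function $\mathcal F$.}
Our arguments rely on the product~\eqref{eq:triple}, for which we have no counterpart when $a_n=1/n!$. They give no information on Sokal's conjectures about~$\mathcal F$.

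\end{document}
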